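\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem*{Qu*}{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\wt}{\widetilde}
\numberwithin{equation}{section}

\begin{document}
\title[Finite symmetry groups and closed characteristics]{Finite symmetry groups and\\ infinitely many closed characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a smooth star-shaped hypersurface in $\R^{2n}$ carries infinitely many closed characteristics if it is invariant under a finite supersolvable group of unitary maps without a common eigenvector. No convexity, nondegeneracy, or index condition is assumed. The proof combines equivariant cohomology with the iteration theory of closed orbits. The result applies to particles in a planar potential with dihedral symmetry and to Fermi-Pasta-Ulam rings.
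\end{abstract}

\keywords{Closed characteristic, star-shaped hypersurface, equivariant cohomology, Smith inequality}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Since Rabinowitz \cite{Rab78} found a closed characteristic on every star-shaped hypersurface in $\R^{2n}$, much work has gone into counting them. The $n$-or-$\infty$ conjecture states that their number is either $n$ or infinite, see \cite{Eke90,CGG26}. For $n=2$ this was proved in \cite{CGHHL23b}. In higher dimensions there are strong results for convex and dynamically convex hypersurfaces \cite{LZ02,CGG24,CGG26} and for nondegenerate hypersurfaces satisfying index conditions \cite{GGM18,AM26,FZ26}. For a general hypersurface, the existence of a second closed characteristic is listed as open in \cite{CGG26}.

This paper addresses the problem of which symmetries force infinitely many closed characteristics. Abelian groups of unitary maps do not, since each of them preserves an irrational ellipsoid. Symmetry has long been used to produce a finite number of periodic orbits, see for instance \cite{MRS88,LLZ02,ALM24}. A symmetry does force infinitely many orbits in the related problem of closed geodesics: according to \cite{Ope26} every Riemannian sphere has infinitely many, in contrast with Katok's irreversible Finsler metrics. We show that a large class of finite linear groups has this effect on star-shaped hypersurfaces, in all dimensions and with no assumption on the dynamics.

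By a {\em star-shaped hypersurface} we mean a smooth closed hypersurface $\Sigma\subset\C^n\setminus\{0\}$ which meets each ray from the origin exactly once and transversally. A {\em closed characteristic} is a closed leaf of the kernel of the standard symplectic form restricted to $\Sigma$, that is, the image of a closed Reeb orbit. In particular iterates are never counted. A subgroup of $\U(n)$ which preserves $\Sigma$ permutes its closed characteristics. Restricting to $\U(n)$ loses nothing, because every finite group of linear symplectic maps is conjugate to a subgroup of it. A finite group $G$ is {\em supersolvable} if it has a series of subgroups, all normal in $G$, with cyclic quotients.\\[-1.5ex]

\noindent\textbf{Theorem A.} {\em Let $G\subset\U(n)$ be a finite supersolvable group whose elements have no common eigenvector. Then every $G$-invariant star-shaped hypersurface in $\C^n$ carries infinitely many closed characteristics.}\\[-1.5ex]

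In particular the $n$-or-$\infty$ conjecture holds for these hypersurfaces. The action on $\Sigma$ need not be free. The hypothesis on eigenvectors means that the commutator subgroup $[G,G]$ fixes no nonzero vector. It is satisfied in the following cases.
\begin{itemize}
\item[(1)] $G$ is dihedral or dicyclic and $\C^n$ is any sum of two-dimensional irreducible representations;
\item[(2)] $n\geq2$ and $G$ is generated by the cyclic permutation of the coordinates and the map $z_j\mapsto e^{2\pi ij/n}z_j$;
\item[(3)] $n\geq2$ and $G$ is any nilpotent or metacyclic group acting irreducibly.
\end{itemize}
By passing to a subgroup one also reaches many groups which are not solvable.\\[-1.5ex]

\noindent\textbf{Corollary A.} {\em Let $G\subset\U(n)$ be a finite group such that $[G,G]$ contains a scalar matrix other than the identity. Then every $G$-invariant star-shaped hypersurface carries infinitely many closed characteristics.}\\[-1.5ex]

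Two mechanical applications are given in the appendix.

\begin{Rmk}
Two special cases of Theorem A can be deduced from earlier work. If $n=2$ and there are finitely many closed characteristics, then there are two and their periods differ \cite{CGHHL23a,CGHHL23b}. If $\Sigma$ is dynamically convex with finitely many closed characteristics, its filtered symplectic homology is one-dimensional at every positive level \cite{CGG24}, so the homologically visible orbits have distinct periods. In both cases some closed characteristic is invariant, and Lemma \ref{lem:eigenvector} below applies. These descriptions of the flow are not available for a general star-shaped hypersurface.
\end{Rmk}

Theorem A is derived from the following fixed point theorem for the action on the set of closed characteristics.\\[-1.5ex]

\noindent\textbf{Theorem B.} {\em Let $\Sigma$ be a star-shaped hypersurface with finitely many closed characteristics, invariant under a finite group $G\subset\U(n)$. Suppose that $G$ has a normal subgroup $\Gamma$, trivial or of prime order, such that the order of $G/\Gamma$ is a power of a prime $q$. Then $\Sigma$ has a $G$-invariant closed characteristic.}\\[-1.5ex]

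Applying this to Sylow subgroups, we see that for an arbitrary finite symmetry group $G\subset\U(n)$ of such a hypersurface, the sizes of the $G$-orbits in the set of closed characteristics have greatest common divisor one.

We describe the idea of the proof. We use an increasing family of compact spaces $X_t$, $t>0$, with a circle action, whose cohomology plays the role of filtered symplectic homology. When there are finitely many closed characteristics, the total Betti number of $X_t$ is bounded, and the Smith inequality forces it to be maximal on arbitrarily long intervals. This step is due to \c{C}ineli, Ginzburg, and G\"urel \cite{CGG24} and goes back to Shelukhin's work on the Hofer-Zehnder conjecture \cite{She22}. In \cite{CGG24} dynamical convexity is then used to show that the maximum equals one. We do not determine the maximum. We use instead that on such an interval the $\Z_p$-equivariant cohomology is free. For a large prime $p$ this lets us compute the change of each individual Betti number from local data. If no closed characteristic is invariant under a $q$-group, these changes are divisible by $q$. Every reduced Betti number also vanishes somewhere in the interval, and this is incompatible with the Euler characteristic.

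Our method does not settle the $n$-or-$\infty$ conjecture without symmetry, and it does not cover all nonabelian groups. For example it yields no infinite multiplicity for the tetrahedral group $A_4$, all of whose proper subgroups are abelian.

\begin{Qu*}
{\em Does every star-shaped hypersurface invariant under a nonabelian subgroup of $\U(n)$ carry infinitely many closed characteristics?}
\end{Qu*}

\section{A finite dimensional model for filtered symplectic homology}

\subsection{Saddle point reduction}\quad\\[-1.5ex]

We work with the reduction of Amann and Zehnder \cite{AZ80}, in which all symmetries act on compact manifolds and classical Smith theory applies. A similar use of homogeneous generating functions was made by Allais \cite{All22}. No Floer theory is needed. Cohomology is \v{C}ech cohomology with coefficients in $\F_p$, where $p$ is an odd prime.

Let $\Sigma$ be a star-shaped hypersurface invariant under a finite group $G\subset\U(n)$. Until the end of Subsection \ref{subsec:B} we assume that $\Sigma$ has finitely many closed characteristics $\gamma_1,\dots,\gamma_r$, where $r\geq1$ by \cite{Rab78}. Let $K:\C^n\to\R$ be the positively homogeneous function of degree two with $\Sigma=K^{-1}(1)$. It is $G$-invariant and smooth away from the origin. There are $\kappa,L>0$ such that $K(z)\geq\kappa|z|^2$ and $\nabla K$ is $L$-Lipschitz. The $\gamma_j$ are the periodic orbits of $\dot z=i\nabla K(z)$ on $\Sigma$. We denote their minimal periods by $T_j$ and set
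$$
\TT:=\{kT_j\,|\,k\in\N,\;1\leq j\leq r\},\qquad T_{\min}:=\min_jT_j.
$$
Note that $t\notin\TT$ implies $t/m\notin\TT$ for every $m\in\N$.

Let $S^1=\R/\Z$, let $\langle\cdot,\cdot\rangle$ be the real $L^2$-product of loops in $\C^n$, and let $A=-i\,d/ds$. Fix $\Theta>0$. A {\em weight} is a measurable function $a:S^1\to[0,\Theta]$. It defines a functional
$$
f_a(z):=\frac12\langle Az,z\rangle-\int_{S^1}a(s)K(z(s))\,ds,\qquad z\in H^{1/2}(S^1,\C^n).
$$
The critical points are the loops solving $\dot z=a\,i\nabla K(z)$. Hence $f_a$ has a nonzero critical point if and only if $\int a\in\TT\cup\{0\}$.

We call an integer $N\geq0$ {\em admissible} if $\pi(N+1)>\Theta L$. Let $E=E_N$ be the space of loops with Fourier modes in $[-N,N]$, let $P$ be the orthogonal projection onto $E$, and let $S$ be the unit sphere of $E$. For $w\in E$ the map
$$
y\longmapsto A^{-1}(1-P)\big(a\nabla K(w+y)\big)
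$$
is a contraction of $E^\perp\subset L^2$ with constant less than $1/2$. Its fixed point $y_a(w)$ lies in $H^1$. The function $f_a(w+y_++y_-)$ is strongly convex in the part $y_+$ with modes $>N$ and strongly concave in the part $y_-$ with modes $<-N$. Therefore
\begin{equation}\label{eq:minimax}
F_a(w):=f_a\big(w+y_a(w)\big)=\max_{y_-}\min_{y_+}f_a(w+y_++y_-).
\end{equation}
The function $F_a$ is positively homogeneous of degree two and of class $C^1$, jointly in $w$ and the parameter of an affine family of weights. Its gradient is
\begin{equation}\label{eq:gradient}
\nabla F_a(w)=Aw-P\big(a\nabla K(w+y_a(w))\big),
\end{equation}
where the second term is $2\Theta L$-Lipschitz in $w$. The map $w\mapsto w+y_a(w)$ is a bijection from the critical points of $F_a$ to those of $f_a$. We define
$$
X_a:=\{w\in S\,|\,F_a(w)\leq0\}.
$$
By \eqref{eq:minimax}, $a\leq a'$ implies $X_a\subset X_{a'}$. For a constant weight $a\equiv t$ we write $F_t$ and $X_t$. These are invariant under $G\times S^1$, where $G$ acts pointwise and $S^1$ rotates loops. Moreover $\partial_tF_t(w)=-\int K(w+y_t(w))<0$ for $w\neq0$, and $X_t$ contains all constant loops in $S$.

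By homogeneity, a critical point of $F_a|_S$ with value zero is a critical point of $F_a$. So zero is a regular value of $F_a|_S$ whenever $\int a\notin\TT\cup\{0\}$, and then $X_a$ is a compact manifold with boundary. Along an affine path of such weights the sets $X_a$ form a trivial bundle. In particular $X_t\hookrightarrow X_{t'}$ is an equivariant homotopy equivalence if $[t,t']\subset(0,\Theta]\setminus\TT$. Replacing $F_t$ by a $C^1$-close smooth invariant function changes $X_t$ by an equivariant isotopy, so the standard theorems on smooth actions apply.

\begin{Lem}\label{lem:independence}
For $t\in(0,\infty)\setminus\TT$ the number
$$
b(t):=\dim\wt H^*(X_t)
$$
does not depend on $\Theta\geq t$ or on the admissible integer $N$.
\end{Lem}
\begin{proof}
The function $F_t$ depends only on $t$ and $N$. Let $N<N'$ be admissible, with reduced functions $F$ and $F'$, and write $E_{N'}=E_N\oplus E_+\oplus E_-$ according to the sign of the new modes. By \eqref{eq:gradient}, $F'$ is strongly convex along $E_+$ and strongly concave along $E_-$. Put
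$$
\Psi(w,v_-):=\min_{v_+\in E_+}F'(w+v_++v_-),\qquad\textrm{so that}\qquad F(w)=\max_{v_-\in E_-}\Psi(w,v_-).
$$
The projections $\{F'<0\}\to\{\Psi<0\}$ and $\{\Psi>0\}\to\{F>0\}$ have convex fibers and continuous sections, so they are homotopy equivalences. Each of $F'$, $\Psi$, $F$ is a homogeneous $C^1$-function without nonzero critical points. For such a function the subsets $\{\leq0\}$ and $\{<0\}$ of the unit sphere are homotopy equivalent. By Alexander duality they have the same total reduced Betti number as $\{>0\}$, with the usual convention that this number is one for the empty set. The lemma follows.
\end{proof}

\subsection{Uniform vanishing}\quad\\[-1.5ex]

The next proposition corresponds to the bound on the length of bars in the symplectic homology of a displaceable domain, see \cite{GS18}. We give a direct proof.

\begin{Prop}\label{prop:vanishing}
There is a constant $C>0$, depending only on $\Sigma$, such that the inclusion $X_t\hookrightarrow X_{t'}$ is null-homotopic for all $t,t'\in(0,\Theta/2]\setminus\TT$ with $t'-t\geq C$.
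\end{Prop}
\begin{proof}
Fix a smooth loop $z_0$ supported in $[1/2,1]$ with $\langle Az_0,z_0\rangle=4$, and put $C:=\|Az_0\|^2/8\kappa$. Consider the weights
$$
a:=2t\cdot\mathbf 1_{[0,1/2)},\qquad a':=a+2(t'-t)\cdot\mathbf 1_{[1/2,1)}.
$$
The affine paths from $t$ to $a$ and from $t'$ to $a'$ have constant integrals $t$ and $t'$, and the first stays below the second. They give two trivial bundles over $[0,1]$, one contained in the other. It is therefore enough to show that $X_a\hookrightarrow X_{a'}$ is null-homotopic.

Let $z$ be a loop, $\sigma\in\R$, and $z':=z+\sigma z_0$. Since $z'=z$ on $[0,1/2]$,
\begin{align*}
f_{a'}(z')-f_a(z)&=\sigma\langle z',Az_0\rangle-2\sigma^2-2(t'-t)\int_{1/2}^1K(z')\,ds\\
&\leq-\sigma^2+\Big(\frac14\|Az_0\|^2-2(t'-t)\kappa\Big)\int_{1/2}^1|z'|^2ds\;\leq\;-\sigma^2.
\end{align*}
We insert this in \eqref{eq:minimax} and absorb $\sigma(1-P)z_0$ into the variables $y_\pm$. This gives
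$$
F_{a'}(w+\sigma Pz_0)\leq F_a(w)-\sigma^2,\qquad w\in E.
$$
For $w\in X_a$ and $\sigma\in[0,1]$ it follows that $F_{a'}\big((1-\sigma)w+\sigma Pz_0\big)\leq-\sigma^2$. In particular the vector $(1-\sigma)w+\sigma Pz_0$ never vanishes, and its normalization contracts $X_a$ to a point inside $X_{a'}$.
\end{proof}

\subsection{Smith theory}\quad\\[-1.5ex]

Let $\Z_m\subset S^1$ be the subgroup of order $m$. A loop fixed by $\Z_m$ has the form $z(s)=\zeta(ms)$, and then $f_t(z)=mf_{t/m}(\zeta)$. If $w$ is fixed by $\Z_m$, so is $y_t(w)$ by uniqueness. Since $\lfloor N/m\rfloor$ is admissible for $\Theta/m$, we obtain
\begin{equation}\label{eq:fixed}
E_N^{\Z_m}\cong E_{\lfloor N/m\rfloor},\qquad F_t|_{E_N^{\Z_m}}=mF_{t/m},\qquad X_t^{\Z_m}\cong X_{t/m}.
\end{equation}

We write $H^*_{\Z_p}$ for Borel equivariant cohomology. The ring $H^*(B\Z_p)$ has dimension one in each nonnegative degree, and multiplication by a generator $u$ of degree two is injective. The following facts are classical, see \cite[Chapter III and Section VII.1]{Bre72}.

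\begin{Thm}\label{thm:smith}
Let $(X,Y)$ be a pair of finite $\Z_p$-CW complexes.
\begin{itemize}
\item[(i)] $\dim H^*(X^{\Z_p})\leq\dim H^*(X)$.
\item[(ii)] If equality holds in (i), then $H^*_{\Z_p}(X)\to H^*(X)$ is onto, and every graded linear section of it induces an isomorphism $H^*(B\Z_p)\otimes H^*(X)\cong H^*_{\Z_p}(X)$ of $H^*(B\Z_p)$-modules.
\item[(iii)] The restriction $H^j_{\Z_p}(X,Y)\to H^j_{\Z_p}(X^{\Z_p},Y^{\Z_p})$ is an isomorphism for large $j$.
\end{itemize}
\end{Thm}

The spaces $X_t$ are nonempty, so (i), \eqref{eq:fixed}, and Lemma \ref{lem:independence} give
\begin{equation}\label{eq:smith}
b(t/p)\leq b(t),\qquad t\in(0,\infty)\setminus\TT.
\end{equation}
The Floer theoretic counterpart of this inequality is due to \cite{Sei15,SZ21}.

\section{Iteration of closed characteristics}

In this section we describe how $X_t$ changes at a period, bound this change uniformly over all iterates, and then find long intervals on which the equivariant cohomology is free.

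On the open cone $\{F_0>0>F_\Theta\}\subset E$ the equation $F_{\tau(w)}(w)=0$ defines a $C^1$-function $\tau$. It is invariant under $G\times S^1$ and under positive scaling, and $X_t=X_0\cup\{w\in S\,|\,\tau(w)\leq t\}$ for $0<t<\Theta$. Its critical points with value $t$ are the nonzero critical points of $F_t$. Thus for $t\in\TT$ the critical set of $\tau|_S$ at level $t$ consists of one circle for each element of the $G$-set
$$
\mathcal P_t:=\{\gamma_j\,|\,t\in T_j\N\}.
$$
If $t=kT_j$, the circle of $\gamma_j$ is an $S^1$-orbit with isotropy group $\Z_k$. The corresponding loops avoid the origin, so the implicit function theorem in $H^1$ shows that $\tau$ is smooth near this circle.

\begin{Lem}\label{lem:splitting}
Let $t\in\TT\cap(0,\Theta)$ and let $\epsilon>0$ be small. There are decompositions
$$
H^*(X_{t+\epsilon},X_{t-\epsilon})=\bigoplus_{\gamma\in\mathcal P_t}C^*(\gamma,t),\qquad
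H^*_{\Z_p}(X_{t+\epsilon},X_{t-\epsilon})=\bigoplus_{\gamma\in\mathcal P_t}C^*_{\Z_p}(\gamma,t)
$$
in which $g\in G$ carries the summand of $\gamma$ onto that of $g\gamma$. Here $C^*(\gamma,t)$ is the critical group of $\tau|_S$ at the circle of $\gamma$.
\end{Lem}
\begin{proof}
Choose disjoint $S^1$-invariant neighborhoods of the critical circles which are permuted by $G$. Let $\beta:S\to[0,1]$ be a smooth invariant function supported in their union and equal to one near the circles. For small $\epsilon$ and all $\lambda\in[0,1]$, the number $t-\epsilon$ is a regular value of
$$
\tau|_S-2\epsilon\big(\lambda+(1-\lambda)\beta\big).
$$
Indeed, near the circles this level set is $\{\tau=t+\epsilon\}$, and elsewhere near the level $t$ the differential of $\tau|_S$ is bounded away from zero. Hence $X':=X_0\cup\{\tau\leq t-\epsilon+2\epsilon\beta\}$ is included in $X_{t+\epsilon}$ by an equivariant homotopy equivalence. The set $X'\setminus X_{t-\epsilon}$ is the disjoint union of its parts in the chosen neighborhoods, and excision gives the claim.
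\end{proof}

The following bound is the argument of Gromoll and Meyer \cite{GM69a,GM69b}; see \cite{Vit89,LLW14} for its use on star-shaped hypersurfaces. We recall the proof since we need a constant independent of $p$.

\begin{Prop}\label{prop:GM}
There is a constant $B_0$, depending only on $\Sigma$, such that $\dim C^*(\gamma,t)\leq B_0$ for all $\gamma$, $t$, $N$, and $p$.
\end{Prop}
\begin{proof}
Let $\gamma$ have minimal period $T$ and linearized Poincar\'e map $\Pi$, and let $t=kT$. Take a point $w$ of the critical circle and let $\Lambda\subset E$ be the affine subspace through $w$ orthogonal to its $(\R_+\times S^1)$-orbit. Then $\Lambda$ is $\Z_k$-invariant and $w$ is an isolated critical point of $\tau|_\Lambda$. Let $c(k)$ be the total dimension of its critical group. A neighborhood of the circle in $S$ fibers over the circle with fiber a neighborhood of $w$ in $\Lambda$, so the Wang sequence gives $\dim C^*(\gamma,kT)\leq2c(k)$.

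The number $c(k)$ is the same for every slice transverse to the orbit. It is also independent of $N$. Indeed, for $N'>N$ the function $\tau$ on $E_{N'}$ has locally a unique critical point on each fiber of $E_{N'}\to E_N$. This point is nondegenerate in the fiber by \eqref{eq:gradient}, and its value is the function $\tau$ on $E_N$. By the Morse lemma with parameters the two functions differ by a nondegenerate quadratic form, which only shifts degrees.

The kernel of the Hessian of $\tau$ at $w$ is isomorphic to the space of $kT$-periodic solutions of the linearized equation along $\gamma$. After removing the radial direction and the flow direction, the nullity of $\tau|_\Lambda$ is $\nu(k)=\dim\ker(\Pi^k-1)$. By the splitting lemma and the shifting theorem \cite{GM69a}, $c(k)$ is determined by the restriction of $\tau$ to the characteristic submanifold. This is the graph over the kernel on which the derivative of $\tau|_\Lambda$ in the directions orthogonal to the kernel vanishes.

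Let $k_0$ be a common multiple of the orders of the roots of unity in the spectrum of $\Pi$, and write $k=mk'$ with $k'=\gcd(k,k_0)$. Then $\nu(k)=\nu(k')$, so by \eqref{eq:fixed} the kernel is fixed pointwise by $\Z_m$. By equivariance the characteristic submanifold lies in $\Lambda^{\Z_m}$. There, by \eqref{eq:fixed} again, $\tau$ is $m$ times the function which defines $c(k')$. Hence $c(k)=c(k')$. Only finitely many germs of functions with an isolated critical point are now involved. For each of them the dimension of the critical group over any field is at most the number of critical points of a fixed Morse perturbation.
\end{proof}

\begin{Prop}\label{prop:bounded}
There is an integer $B$, depending only on $\Sigma$, such that $b(t)\leq B$ for all $t\in(0,\infty)\setminus\TT$ and all $p$.
\end{Prop}
\begin{proof}
Choose $t'\in(t+C,t+C+1)\setminus\TT$ and $\Theta\geq2t'$. By Proposition \ref{prop:vanishing}, $\wt H^*(X_t)$ injects into $H^{*+1}(X_{t'},X_t)$. There are at most $r(1+(C+1)/T_{\min})$ critical circles between the two levels, and each contributes at most $B_0$ to the dimension of this group.
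\end{proof}

We set $\eta:=T_{\min}/(r+1)$. The constants $B$, $C$, and $\eta$ do not depend on $p$, so the hypothesis of the next proposition holds for all large primes.

\begin{Prop}\label{prop:interval}
Suppose that $p\eta>(B+1)C$. Then there is a bounded open interval $J\subset(0,\infty)$ such that the following holds for $\Theta=2\sup J$ and any admissible $N$.
\begin{itemize}
\item[(i)] For $t\in J\setminus\TT$, the conclusion of Theorem \ref{thm:smith}(ii) holds for $X_t$.
\item[(ii)] For $t<t'$ in $J\setminus\TT$ and every $j$, there is an exact sequence of $G$-modules
$$
0\to H^j_{\Z_p}(X_{t'})\to H^j_{\Z_p}(X_t)\to H^{j+1}_{\Z_p}(X_{t'},X_t)\to0.
$$
\item[(iii)] For every $j\geq0$ there is $t\in J\setminus\TT$ with $\wt H^j(X_t)=0$.
\end{itemize}
\end{Prop}
\begin{proof}
The function $b$ is bounded, integer valued, and locally constant on $(0,\infty)\setminus\TT$. So it takes its maximum on an open interval $I$ disjoint from $\TT$. By \eqref{eq:smith} it is maximal on $p^lI\setminus\TT$ for every $l\geq0$. Choose $l$ such that $p^lI$ contains an open interval of length $T_{\min}$. That interval contains at most $r$ points of $\TT$, and hence contains an open interval $I'$ of length $\eta$ disjoint from $\TT$. We put $J:=pI'$.

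For $t\in J\setminus\TT$ both $b(t)$ and $b(t/p)$ are maximal. By \eqref{eq:fixed}, equality holds in Theorem \ref{thm:smith}(i), and this proves (i).

For $t<t'$ in $J\setminus\TT$, the fixed point set of $(X_{t'},X_t)$ is $(X_{t'/p},X_{t/p})$. This pair has no cohomology, because $[t/p,t'/p]\subset I'$. By Theorem \ref{thm:smith}(iii), $H^*_{\Z_p}(X_{t'},X_t)$ is annihilated by a power of $u$. By (i), $u$ acts injectively on $H^*_{\Z_p}(X_{t'})$. Hence the map from the first group to the second is zero, and (ii) follows from the long exact sequence of the pair.

Since $J$ has length $p\eta>(B+1)C$, there are points $t_0<\dots<t_{B+1}$ in $J\setminus\TT$ with consecutive distances at least $C$. Fix $j\geq0$ and put $d_i:=\dim H^j_{\Z_p}(X_{t_i})$. By (i),
$$
1\leq d_i=\sum_{j'\leq j}\dim H^{j'}(X_{t_i})\leq B+1,
$$
and by (ii), $d_{i+1}\leq d_i$. So $d_{i+1}=d_i$ for some $i\leq B$. For this $i$, both maps in
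$$
H^j_{\Z_p}(X_{t_{i+1}})\to H^j_{\Z_p}(X_{t_i})\to H^j(X_{t_i})
$$
are onto. The composition factors through the restriction $H^j(X_{t_{i+1}})\to H^j(X_{t_i})$, which is therefore onto as well. By Proposition \ref{prop:vanishing} this restriction is induced by a null-homotopic map. Thus $\wt H^j(X_{t_i})=0$.
\end{proof}

\section{Proofs of the main results}

\subsection{Invariant closed characteristics}\label{subsec:B}\quad\\[-1.5ex]

Let $G$, $\Gamma$, and $q$ be as in Theorem B and let $\ell$ be the order of $\Gamma$. We choose an odd prime $p>|G|$ with $p\eta>(B+1)C$. If $\ell>1$ we also require $p$ to be a primitive root modulo $\ell$, which is possible by Dirichlet's theorem.

We attach an integer $\delta(M)$ to each finite dimensional $\F_p[\Gamma]$-module $M$. If $\Gamma$ is trivial, $\delta(M):=\dim M$. Otherwise the $\ell$-th cyclotomic polynomial is irreducible over $\F_p$. So the semisimple ring $\F_p[\Gamma]$ has exactly two simple modules, the trivial one and a module $W$ of dimension $\ell-1$. In this case we put
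$$
\delta(M):=m_0-m_1\qquad\textrm{for}\qquad M\cong\F_p^{\,m_0}\oplus W^{m_1}.
$$
In both cases $\delta$ is additive in short exact sequences, $\delta(\F_p)=1$, and $\delta$ is unchanged when the action is composed with an automorphism of $\Gamma$. If $\ell>1$, then $\delta$ vanishes on free modules.

\begin{Lem}\label{lem:euler}
For $t\in(0,\Theta]\setminus\TT$ we have $\sum_j(-1)^j\delta\big(\wt H^j(X_t)\big)=-1$.
\end{Lem}
\begin{proof}
The circle acts on $X_t$ and on $X_t^\Gamma$. Its fixed point sets consist of constant loops, and they are the unit spheres of $\C^n$ and of the complex subspace $\Fix(\Gamma)$. Each is an odd dimensional sphere or empty, so $\chi(X_t)=\chi(X_t^\Gamma)=0$. This proves the lemma when $\Gamma$ is trivial. Otherwise write the virtual module $\sum_j(-1)^jH^j(X_t)$ as $m_0\F_p+m_1W$. As $p$ does not divide $\ell$, the invariant part of $H^*(X_t)$ is $H^*(X_t/\Gamma)$. Hence
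$$
m_0=\chi(X_t/\Gamma)=\frac{\chi(X_t)+(\ell-1)\chi(X_t^\Gamma)}{\ell}=0,\qquad m_0+(\ell-1)m_1=\chi(X_t)=0.
$$
Thus $m_0=m_1=0$, and passing to reduced cohomology subtracts $\delta(\F_p)=1$.
\end{proof}

\noindent\textbf{Proof of Theorem B.} Suppose that no closed characteristic is $G$-invariant. Let $J$, $\Theta$, and $N$ be as in Proposition \ref{prop:interval}.\\[-1.5ex]

\noindent\underline{Step 1}. We claim that for every $t\in J\cap\TT$ and every $j$,
\begin{equation}\label{eq:local congruence}
\delta\big(H^j_{\Z_p}(X_{t+\epsilon},X_{t-\epsilon})\big)\equiv0\mod q.
\end{equation}
We use the decomposition in Lemma \ref{lem:splitting}. If $\gamma\in\mathcal P_t$ is not $\Gamma$-invariant, then $\Gamma$ freely permutes the $\ell$ summands belonging to the $\Gamma$-orbit of $\gamma$. Their sum is a free module and does not contribute to $\delta$. The $\Gamma$-invariant elements of $\mathcal P_t$ are permuted by the $q$-group $G/\Gamma$. This action has no fixed point by assumption, so the size of each orbit is divisible by $q$. For such $\gamma$, an element $g\in G$ gives an isomorphism $C^j_{\Z_p}(\gamma,t)\cong C^j_{\Z_p}(g\gamma,t)$ which respects the $\Gamma$-actions up to conjugation by $g$. So $\delta$ takes the same value on all summands in one orbit, and \eqref{eq:local congruence} follows.\\[-1.5ex]

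\noindent\underline{Step 2}. By \eqref{eq:local congruence} and Proposition \ref{prop:interval}(ii), the residue of $\delta(H^j_{\Z_p}(X_t))$ modulo $q$ does not change when $t$ crosses a point of $J\cap\TT$. It is therefore constant on $J\setminus\TT$. Since $p$ does not divide $\ell$, the section in Theorem \ref{thm:smith}(ii) can be chosen $\Gamma$-equivariant. By Proposition \ref{prop:interval}(i) we then have $H^j_{\Z_p}(X_t)\cong\bigoplus_{j'\leq j}H^{j'}(X_t)$ as $\Gamma$-modules, and hence
$$
\delta\big(H^j(X_t)\big)=\delta\big(H^j_{\Z_p}(X_t)\big)-\delta\big(H^{j-1}_{\Z_p}(X_t)\big).
$$
Consequently, for each $j$, the residue of $\delta(\wt H^j(X_t))$ modulo $q$ is constant on $J\setminus\TT$.\\[-1.5ex]

\noindent\underline{Step 3}. By Proposition \ref{prop:interval}(iii) each of these constant residues is zero. Lemma \ref{lem:euler} then gives $-1\equiv0$ mod $q$, which is absurd.\hfill$\square$

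\subsection{Supersolvable groups}\quad\\[-1.5ex]

We now drop the standing assumption that there are finitely many closed characteristics. Three elementary lemmas reduce Theorem A to Theorem B.

\begin{Lem}\label{lem:eigenvector}
If $G\subset\U(n)$ preserves a star-shaped hypersurface and one of its closed characteristics, then the elements of $G$ have a common eigenvector.
\end{Lem}
\begin{proof}
Parametrize the closed characteristic by a $T$-periodic solution $z(s)=\sum_kc_ke^{2\pi iks/T}$ of $\dot z=i\nabla K(z)$. Each $g\in G$ commutes with the flow, so $gz(s)=z(s+s_g)$ for some $s_g\in\R$. Hence $gc_k=e^{2\pi iks_g/T}c_k$ for all $k$, and some $c_k$ is nonzero.
\end{proof}

\begin{Lem}\label{lem:restriction}
Let $H\subset\U(n)$ preserve a star-shaped hypersurface $\Sigma$ and suppose that $V:=\Fix(H)\neq0$. Then $\Sigma\cap V$ is a star-shaped hypersurface in $V$, and its closed characteristics are closed characteristics of $\Sigma$.
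\end{Lem}
\begin{proof}
Since $K$ is $H$-invariant, $\nabla K$ is tangent to the complex subspace $V$ along $V$. Hence $i\nabla K$ restricts to the Hamiltonian vector field of $K|_V$.
\end{proof}

\begin{Lem}\label{lem:group}
A nonabelian finite supersolvable group $G$ has a subgroup $G_0$ satisfying the group theoretic hypothesis of Theorem B such that $[G_0,G_0]$ is nontrivial and normal in $G$.
\end{Lem}
\begin{proof}
Take an increasing series of normal subgroups from the trivial group to $G$ with quotients of prime order. Let $D$ be its first term which is not central, and let $D'$ be the preceding term. Then $D'$ is central and $D/D'$ has prime order $\ell$, so $D$ is abelian. Choose $d\in D\setminus D'$ whose order is a power of $\ell$. Since $D$ is generated by $D'$ and $d$, the element $d$ is not central.\\[-1.5ex]

\noindent\underline{Case 1}. Some $g\in G$ acts trivially on $D/D'$ but does not commute with $d$. Then $c:=[g,d]$ is a nontrivial element of $D'$. As $c$ and $d^\ell$ are central, we have $c^\ell=[g,d^\ell]=1$ and $[g^m,d]=c^m$ for all $m$. Replacing $g$ by a power with exponent prime to $\ell$, we may assume that its order is a power of $\ell$. The group $G_0:=\langle g,d\rangle$ has commutator subgroup $\langle c\rangle$, which is central in $G$. Both $\langle c\rangle$ and $G_0/\langle c\rangle$ are $\ell$-groups, so $G_0$ is an $\ell$-group.\\[-1.5ex]

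\noindent\underline{Case 2}. Every element which acts trivially on $D/D'$ centralizes $D$. Then $G$ acts on $D$ through a subgroup of $\mathrm{Aut}(D/D')$, whose order is prime to $\ell$. Averaging over this group splits the Sylow $\ell$-subgroup $D_\ell$ of $D$ as the product of its $G$-fixed part and a $G$-invariant complement $\Gamma$. The fixed part is $D_\ell\cap D'$, which has index $\ell$. So $\Gamma$ is a normal subgroup of $G$ of order $\ell$ which is not central. Choose $g\in G$ of prime power order acting nontrivially on $\Gamma$, and put $G_0:=\Gamma\langle g\rangle$. Then $G_0/\Gamma$ is cyclic of prime power order and $[G_0,G_0]=\Gamma$.
\end{proof}

\noindent\textbf{Proof of Theorem A.} Let $V$ be minimal among the nonzero subspaces of the form $\Fix(H)$, where $H$ is a normal subgroup of $G$, possibly trivial. It is $G$-invariant, and the image of $G$ in $\U(V)$ is supersolvable and has no common eigenvector. By Lemma \ref{lem:restriction} we may replace $\C^n$, $\Sigma$, and $G$ by $V$, $\Sigma\cap V$, and this image. By minimality, no nontrivial normal subgroup of $G$ now fixes a nonzero vector.

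Since it has no common eigenvector, $G$ is nonabelian. Let $G_0$ be given by Lemma \ref{lem:group}. Suppose that $\Sigma$ has finitely many closed characteristics. By Theorem B one of them is $G_0$-invariant, and by Lemma \ref{lem:eigenvector} the group $G_0$ has a common eigenvector. This vector is fixed by the nontrivial normal subgroup $[G_0,G_0]$ of $G$, a contradiction.\hfill$\square$\\[-1.5ex]

\noindent\textbf{Proof of Corollary A.} The group $[G,G]$ contains a scalar matrix $c=\zeta\cdot\mathrm{Id}$ of prime order $q$. Let $Q$ be a Sylow $q$-subgroup of $G$. It contains the central element $c$. Suppose that $Q$ has a common eigenvector, with character $\psi$, so that $\psi(c)=\zeta$. Then $c$ acts by the scalar $\zeta$ in the representation of $G$ induced from $\psi$, with determinant $\zeta^{[G:Q]}\neq1$. This is impossible for an element of $[G,G]$. Hence $Q$ has no common eigenvector, and Theorem A applies to $Q$.\hfill$\square$

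\section{Appendix: Mechanical examples}

We consider a Hamiltonian $H(x,\xi)=\frac12|\xi|^2+U(x)$, where $x$ and $\xi$ lie in a Euclidean space and $U$ is smooth with
\begin{equation}\label{eq:potential}
x\cdot\nabla U(x)>0\quad\textrm{for }x\neq0,\qquad U(x)\to\infty\quad\textrm{as }|x|\to\infty.
\end{equation}
Every level of $H$ above $U(0)$ is then star-shaped, and its closed characteristics are the periodic orbits of that energy. An orthogonal symmetry of $U$, applied to both $x$ and $\xi$, is a unitary symmetry of $H$. The potential need not be convex.

\begin{Prop}
Let $m\geq1$ and $k\geq3$. Suppose that $U:(\R^2)^m\to\R$ satisfies \eqref{eq:potential} and is invariant under the diagonal action of the symmetry group of a regular $k$-gon centered at the origin. Then every energy level above $U(0)$ carries infinitely many geometrically distinct periodic orbits.
\end{Prop}
\begin{proof}
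The dihedral group is supersolvable. Its commutator subgroup contains the rotation by $4\pi/k$, which fixes no nonzero vector. So Theorem A applies.
\end{proof}

The Fermi-Pasta-Ulam ring of $m$ particles with its center of mass at rest is given by
$$
U(x)=\sum_{j\in\Z/m\Z}\phi(x_{j+1}-x_j),\qquad\sum_jx_j=\sum_j\xi_j=0.
$$

\begin{Prop}
Let $\phi:\R\to\R$ be smooth, with $s\phi'(s)>0$ for $s\neq0$ and $\phi(s)\to\infty$ as $|s|\to\infty$. If $m\geq3$ is not a power of two, then every energy level above $m\phi(0)$ carries infinitely many geometrically distinct periodic orbits.
\end{Prop}
\begin{proof}
The assumptions on $\phi$ imply \eqref{eq:potential}. The maps $(\rho x)_j=x_{j+1}$ and $(\iota x)_j=-x_{-j}$ preserve $U$ and generate a dihedral group. Let $k\geq3$ be an odd divisor of $m$. The subspace $V=\Fix(\rho^k)$ of the phase space is invariant under this group and has complex dimension $k-1$. On $V$ the map $\rho$ has odd order, so it is a power of the commutator $\rho^2$. Only the zero vector is fixed by $\rho$, because the coordinates sum to zero. The claim follows from Lemma \ref{lem:restriction} and Theorem A applied in $V$.
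\end{proof}

For the classical potential $\phi(s)=s^2/2+\alpha s^3/3+\beta s^4/4$, the assumptions on $\phi$ hold whenever $4\beta>\alpha^2$.

\end{document}
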